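\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Areg}{\mathcal{A}_{\rm reg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tV}{\widetilde{V}}

\begin{document}

\title{Monodromy of rank 2 twisted Hitchin systems via a moving pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baraglia and Schaposnik which describes the monodromy of the rank $2$ twisted Hitchin fibration by Dehn twists, one for each arc joining two branch points of the spectral curve. The loops in the Hitchin base which produce these twists are found by moving a single pencil of divisors. This removes the need for the Dolgachev--Libgober exact sequence and for generation theorems in surface braid groups. We also recover the monodromy group with $\Z_2$-coefficients.
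\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Baraglia and Schaposnik \cite{bs}, which determines the monodromy of the twisted Hitchin fibrations for $GL(2,\C)$, $SL(2,\C)$ and $PSL(2,\C)$. The tools are Riemann--Roch, general position and extension of isotopies.

Fix a compact Riemann surface $\Sigma$ of genus $g>1$, with canonical bundle $K$, and a line bundle $L$ of degree $l$, where $L=K$ or $l>2g-2$. Let $\A=H^0(\Sigma,L^2)$ be the Hitchin base and $\Areg$ the set of sections with simple zeros. A basepoint $a_0\in\Areg$ determines a spectral curve $\pi:S\to\Sigma$, a double cover branched over the zero set $B=\{b_1,\dots,b_{2l}\}$ of $a_0$. As recalled in \textsection\ref{secspec}, the monodromy of the Hitchin fibration is the representation
\[
\rho:\pi_1(\Areg,a_0)\to Aut(\Lambda_S),\qquad \Lambda_S=H^1(S,\Z),
\]
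defined by the family of spectral curves.

By an {\em arc} we mean a smoothly embedded path $\gamma$ in $\Sigma$ which meets $B$ exactly in its two endpoints. Its preimage $l_\gamma=\pi^{-1}(\gamma)$ is a simple closed curve. Let $c_\gamma\in\Lambda_S$ be the Poincar\'e dual class, for either orientation, and put
\[
T_\gamma(x)=x+\langle c_\gamma,x\rangle c_\gamma .
\]
Exchanging the endpoints of $\gamma$ by a half turn gives a braid $s_\gamma$, called a {\em swap}. It has a canonical lift $\tilde s_\gamma$ to a loop of sections, defined in \textsection\ref{secswap}. These are sections of varying line bundles of degree $2l$, so $\tilde s_\gamma$ is a loop in a space $\tV$ larger than $\Areg$. In \textsection\ref{secmono} we prove:

\begin{theorem}\label{thmmain}
\leavevmode
\begin{enumerate}
\item For every arc $\gamma$, the monodromy of $S$ along $\tilde s_\gamma$ is the Dehn twist about $l_\gamma$. Thus $\rho(\tilde s_\gamma)=T_\gamma$.
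\end{enumerate}
If $(g,L)\neq(2,K)$, then moreover:
\begin{enumerate}
\setcounter{enumi}{1}
\item Every lifted swap $\tilde s_\gamma$ is represented by a loop in $\Areg$.
\item The loops representing lifted swaps generate $\pi_1(\Areg,a_0)$.
\end{enumerate}
Hence, for $(g,L)\ne(2,K)$, the image of $\rho$ is the group generated by all the $T_\gamma$.
\end{theorem}

The condition $(g,L)\neq(2,K)$ implies $l\ge g+1$, which is all that the proofs of (2) and (3) require. The exception is not made in \cite{bs}, but it is necessary.\footnote{All numbering and comments concerning \cite{bs} refer to the arXiv version of June 2015.} In \textsection\ref{secgenus2} we show that (2) and (3) fail when $(g,L)=(2,K)$, and we give the monodromy group in that case too.

Theorem \ref{thmmain} corresponds to Theorem 1.1 and Propositions 4.3 and 4.4 of \cite{bs}, where the generators also include the loop $\tau(t)=e^{2\pi it}a_0$. Earlier, Copeland \cite{cop} had treated $L=K$ on hyperelliptic curves. Baraglia \cite{bar} later determined the monodromy group in every rank, using vanishing lattices.

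Part (1) is a classical local computation. The difficulty lies in (2) and (3), which make it a statement about the Hitchin system. In \cite{bs} they are deduced from two outside results on the surface braid group $Br_{2l}(\Sigma)$. The first is the exactness of
\begin{equation}\label{equdl}
\pi_1(\Areg)\longrightarrow Br_{2l}(\Sigma)\longrightarrow H_1(\Sigma,\Z),
\end{equation}
taken from Dolgachev and Libgober \cite{doli}. The second, from Copeland \cite{cop0} and Walker \cite{walk}, is that swaps generate the kernel of the right-hand map. There are other approaches to this kernel, see \cite[\textsection 5]{shi} and \cite{basa}, but one must still show that its elements come from the fixed linear system $|L^2|$. Shimada \cite{shi} proves a stronger form of (\ref{equdl}), under a genericity hypothesis, by means of Nori's lemma and a generalised Zariski--van Kampen theorem.

We use neither result. A general pencil through $a_0$ contains a loop representing {\em some} lifted swap. Any other lifted swap is conjugate to this one by a loop $a_t$ in $\tV$. We carry the pencil along $a_t$, keeping it general. Its singular members never collide, so the loop inside it is carried along as well. When $a_t$ returns to $a_0$, the pencil is back in $\A$ and the loop represents the required swap. Pencils and the conjugacy of meridians are standard tools of Lefschetz theory \cite{lam}, and lifted swaps are taken from \cite{bs}. Our contribution is to use the moving pencil, Proposition \ref{proprealise}, in place of (\ref{equdl}).

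In \textsection\ref{secmod2} we deduce the description of the monodromy on $\Lambda_S[2]=H^1(S,\Z_2)$ given in \cite[Theorem 1.3]{bs}. Let $X=H^1(\Sigma,\Z_2)$. Give the vector space $\Z_2B$ the form $((b_i,b_j))=\delta_{ij}$, and put $b_o=\sum_i b_i$ and $W=b_o^\perp/(b_o)$. Lemma \ref{lemsplit} provides a splitting $\Lambda_S[2]=X\oplus W\oplus X$ in which
\begin{equation}\label{equpair}
\langle(a,b,c),(a',b',c')\rangle=\langle a,c'\rangle+((b,b'))+\langle c,a'\rangle .
\end{equation}
For even $l$, define $q(a,b,c)=\langle a,c\rangle+q_W(b)$, where $q_W(b)$ is half the number of terms of $b$, modulo $2$. This is a quadratic refinement of (\ref{equpair}).

\begin{theorem}\label{thmmod2}
Suppose $(g,L)\ne(2,K)$. The monodromy group on $\Lambda_S[2]$ is $S_{2l}\ltimes H$, where the symmetric group acts on the summand $W$ by permuting $B$, and $H$ consists of those matrices
\begin{equation}\label{equmatrix}
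\begin{bmatrix} I&A&C\\0&I&A^t\\0&0&I\end{bmatrix},\qquad A:W\to X,\quad C:X\to X,
\end{equation}
which preserve $\langle\;,\;\rangle$ if $l$ is odd, and which preserve $q$ if $l$ is even. Here $A^t$ is the adjoint of $A$.
\end{theorem}

We do not revisit the further results of \cite{bs} on twisted Chern classes and real character varieties.

\section{Review of spectral curves and swaps}

\subsection{Families of spectral curves}\label{secspec}

The Hitchin map sends a rank $2$ bundle $E$ with trace-free Higgs field $\Phi:E\to E\otimes L$ to $\det\Phi\in\A$. For $a\in\Areg$, the curve $S_a=\{\lambda\in L\mid\lambda^2+a=0\}$ is smooth and the fibre over $a$ is a torsor for its Jacobian \cite{hit,bnr}. So the monodromy of the fibres is that of the groups $H^1(S_a,\Z)$. The representations for $SL(2,\C)$ and $PSL(2,\C)$ are those induced on $\ker\pi_*\subset\Lambda_S$ and on its dual.

Put $n=2l$, and let $S^n\Sigma$ be the space of effective divisors of degree $n$. We use Poincar\'e bundles normalised at a fixed point of $\Sigma$. Since $n>2g-2$, the spaces $H^0(\Sigma,N)$ for $N\in Jac_n(\Sigma)$ form a vector bundle $V$, and the complement $V'$ of the zero section is a principal $\C^*$-bundle over $S^n\Sigma$ \cite[Chapter VII]{acgh}. Let $\tV\subset V'$ be the set of sections with simple zeros. Its fibre over $L^2$ is $\Areg$.

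Squaring is a covering map $Jac_l(\Sigma)\to Jac_n(\Sigma)$, and it pulls back the Poincar\'e bundle of degree $n$ to the square of that of degree $l$. Hence along any path, disc or homotopy in $V'$ based at $a_0$, the square root $L$ continues uniquely, and $\lambda^2+a=0$ defines a family of double covers of $\Sigma$. If a loop in $\tV$ has null-homotopic image in $Jac_n(\Sigma)$, the square root returns to $L$. We then obtain a monodromy of $S$ which depends only on the class of the loop in $\pi_1(\tV,a_0)$. For loops in $\Areg$ it induces $\rho$, and we write $\rho$ in general.

\subsection{Swaps and their lifts}\label{secswap}

Let $a\in\tV$, let $\gamma$ be an arc for the zero set of $a$, and let $B'$ be the sum of the $n-2$ zeros not on $\gamma$. Choose an orientation-preserving embedding $e$ of $D=\{x\in\C : |x|\le2\}$ in $\Sigma\setminus B'$ with $e([-1,1])=\gamma$. Consider the disc of divisors
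\begin{equation}\label{equdisc}
B_z=e(\sqrt z)+e(-\sqrt z)+B',\qquad |z|\le1 .
\end{equation}

\begin{definition}
The {\em swap} $s_\gamma$ is the boundary loop $z=e^{2\pi it}$ of (\ref{equdisc}). Lift the whole disc to $V'$, with value $a$ at $z=1$. The boundary of the lifted disc is the {\em lifted swap} $\tilde s_\gamma\in\pi_1(\tV,a)$.
\end{definition}

The embedding is unique up to isotopy, and two lifts of the disc differ by a map from the disc to $\C^*$, so the choices do not matter. The lift in \cite[\textsection 4.1]{bs} is made over the larger contractible set $S^2(e(D))+B'$, and restricts to ours. We take swaps anticlockwise and let $\rho$ act by parallel transport. Reversing either convention inverts $\rho(\tilde s_\gamma)$.

\begin{lemma}\label{lemconj}
The lifted swaps, taken at all basepoints, make up exactly one free homotopy class of loops in $\tV$. In particular, those based at $a_0$ form a conjugacy class of $\pi_1(\tV,a_0)$.
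\end{lemma}
\begin{proof}
Any two orientation-preserving embeddings of $D$ in $\Sigma$ are ambient isotopic, and the complement of an embedded disc is connected. So an isotopy of $\Sigma$ takes any pair $(e,B')$ to any other. Lifting the resulting homotopy of discs (\ref{equdisc}) to $V'$ shows that any two lifted swaps are freely homotopic.

Conversely, let $a_t$ be a path in $\tV$ starting at the basepoint of $\tilde s_\gamma$. Extend the motion of its zeros to an isotopy $\phi_t$ of $\Sigma$, and lift the discs $z\mapsto\phi_t(B_z)$ continuously to $V'$, with value $a_t$ at $z=1$. This shows that moving the basepoint along $a_t$ turns $\tilde s_\gamma$ into the lifted swap $\tilde s_{\phi_1(\gamma)}$.
\end{proof}

\begin{lemma}\label{lemcircle}
Let $N\in Jac_n(\Sigma)$ and $a,f\in H^0(\Sigma,N)$. Suppose that $a$ has a double zero at $p$, that its other zeros are simple, and that $f(p)\ne0$. For small $r>0$, the loop $a-zf$, $z=re^{2\pi it}$, is a lifted swap.
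\end{lemma}
\begin{proof}
Choose a holomorphic coordinate $x$ at $p$ with $a/f=x^2$. For $|z|\le r$, the zeros of $a-zf$ are the points $x=\pm\sqrt z$ and $n-2$ points $p_k(z)$, which stay in disjoint small discs away from $p$. Replace $p_k(z)$ by $p_k(uz)$ and let $u$ go from $1$ to $0$. This deforms the disc of divisors to one of the form (\ref{equdisc}), up to rescaling, and keeps the divisors on its boundary reduced. Lift the deformation to $V'$ and apply Lemma \ref{lemconj}.
\end{proof}

\section{Monodromy of the Hitchin fibration}\label{secmono}

\subsection{Pencils and the fundamental group}

In this subsection $l\ge g+1$, that is, $n\ge2g+2$. For $N\in Jac_n(\Sigma)$, let $Z_N\subset H^0(\Sigma,N)$ consist of $0$ and the sections with at most $n-2$ distinct zeros. A section outside $Z_N$ has simple zeros, apart from at most one double zero.

\begin{lemma}\label{lemcodim}
For every $N$, the set $Z_N$ is a closed algebraic cone of codimension at least $2$.
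\end{lemma}
\begin{proof}
A section lies in $Z_N$ if and only if it vanishes on a divisor of the form $3p$ or $2p+2p'$. This is a closed algebraic condition, as $\Sigma$ is projective. By Riemann--Roch, vanishing on $3p$ imposes three linear conditions. Vanishing on $2p+2p'$ imposes four, unless $\mathcal O(2p+2p')\cong NK^{-1}$, when it imposes three. The pairs $(p,p')$ of the latter kind form a set of dimension at most $1$, because the map $(p,p')\mapsto\mathcal O(2p+2p')$ is not constant. So the codimension is at least $\min(3-1,\,4-2,\,3-1)=2$.
\end{proof}

\begin{proposition}\label{propgenerate}
The group $\pi_1(\Areg,a_0)$ is generated by loops representing lifted swaps.
\end{proposition}
\begin{proof}
Write $\A\setminus Z_{L^2}=\Areg\sqcup\mathcal D$, and let $a\in\mathcal D$ have its double zero at $p$. In a local trivialisation, each section $a'$ near $a$ has a unique critical point near $p$, and $a'\in\mathcal D$ exactly when its value there is zero. This value is a holomorphic function of $a'$. Its derivative at $a$ is $f\mapsto f(p)$, which is non-zero because $L^2$ has no base points. Thus $\mathcal D$ is a smooth closed hypersurface in $\A\setminus Z_{L^2}$, and the circles of Lemma \ref{lemcircle} are its meridians.

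A loop in $\Areg$ bounds a disc in the vector space $\A$. A disc in general position misses $Z_{L^2}$, which has real codimension at least $4$, and meets $\mathcal D$ transversally in finitely many points. So the loop is a product of conjugates of meridians and their inverses. Each conjugate of a meridian represents a lifted swap, by Lemmas \ref{lemconj} and \ref{lemcircle}.
\end{proof}

Let $a\in\tV$ be a section of $N$. Call $f\in H^0(\Sigma,N)$ {\em good for $a$} if $f$ has simple zeros, none of them shared with $a$, and $f\notin Z_N+\C a$.

\begin{lemma}\label{lemgood}
\leavevmode
\begin{enumerate}
\item Every $a\in\tV$ has a good section.
\item If $f$ is good for $a$, then $a-zf$ has a multiple zero for exactly $2n+2g-2$ values of $z\in\C$. These {\em singular values} are non-zero and vary continuously with the pair $(a,f)$.
\item Let $a_t$ be a loop in $\tV$ based at $a_0$, and let $f$ be good for $a_0$. After reparametrising the loop, there is a continuous family $f_t$, good for $a_t$, with $f_0=f_1=f$.
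\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $Z_N+\C a$ is the cone over the join of $\mathbb P(Z_N)$ with a point outside it, so it is closed and algebraic. It is a proper subset by Lemma \ref{lemcodim}. The other two conditions also define non-empty Zariski open sets, since $a$ has simple zeros and $N$ has no base points. So the good sections form a non-empty Zariski open subset of $H^0(\Sigma,N)$. Note that such a set is path connected.

(2) The divisors of the sections $a-zf$ are the fibres of the degree $n$ map $a/f:\Sigma\to\mathbb P^1$. Its ramification divisor is the divisor of $f\,da-a\,df\in H^0(\Sigma,N^2K)$, which has degree $2n+2g-2$ and varies continuously. As $f$ is good, each fibre contributes at most $1$ to this degree, and the fibres over $0$ and $\infty$ contribute nothing.

(3) The condition $f\notin Z_N+\C a$ says that $a$ and $f$ span a pencil which misses the closed subset of $S^n\Sigma$ formed by divisors with at most $n-2$ distinct points. Pencils are compact, so goodness is an open condition on $(a,f)$. Trivialise the pullback of $V$ to $[0,1]$. By (1) and compactness, $[0,1]$ divides into finitely many closed intervals, on each of which some constant section is good. At each point of division, let $a_t$ pause while we pass from one constant to the next through good sections, using path connectedness. Do the same at $t=0$ and $t=1$, so as to begin and end at $f$.
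\end{proof}

\begin{proposition}\label{proprealise}
Let $f$ be good for $a_0$. Every lifted swap at $a_0$ is represented by a loop in $(a_0+\C f)\cap\Areg$.
\end{proposition}
\begin{proof}
Let $v$ be a singular value of $(a_0,f)$. Then $a_0-vf$ has one double zero and its other zeros are simple. The section $f$ does not vanish at the double zero, as it shares no zero with $a_0$. Let $\mu$ be a loop in $\C$, avoiding the singular values, which runs from $0$ to a point near $v$, circles $v$ once anticlockwise and returns the same way. By Lemmas \ref{lemconj} and \ref{lemcircle}, the loop $m_0(u)=a_0-\mu(u)f$ represents a lifted swap.

Now let $\gamma$ be any arc. By Lemma \ref{lemconj} there is a loop $\beta=(a_t)$ in $\tV$ with $\tilde s_\gamma=[\beta^{-1}m_0\beta]$, where paths are read from left to right. Choose $f_t$ as in Lemma \ref{lemgood}(3). By Lemma \ref{lemgood}(2), the singular values of $(a_t,f_t)$ move in $\C\setminus\{0\}$ without colliding. Extend their motion to an isotopy $\psi_t$ of $\C$ which fixes $0$, with $\psi_0$ the identity. Then
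\[
m_t(u)=a_t-\psi_t(\mu(u))\,f_t
\]
is a continuous family of loops in $\tV$, and $m_t$ is based at $a_t$. Therefore $[m_1]=[\beta^{-1}m_0\beta]=\tilde s_\gamma$. Since $a_1=a_0$ and $f_1=f$, the loop $m_1$ lies in $a_0+\C f$.
\end{proof}

This proves parts (2) and (3) of Theorem \ref{thmmain}.

\subsection{The monodromy of a lifted swap}

What remains is the familiar fact that a half twist lifts to a Dehn twist \cite[\textsection 9.4]{fm}, together with a check that the sheets are not exchanged. We no longer assume $l\ge g+1$.

\begin{proof}[Proof of Theorem \ref{thmmain}(1)]
Let $S_z$, $|z|\le1$, be the double covers given by the lift of (\ref{equdisc}), so that $S_1=S$. Identify $D$ with $e(D)$. Take a non-increasing continuous function $\chi$ on $[0,2]$, equal to $1$ on $[0,1]$ and to $0$ near $2$. Set $\phi_t(x)=e^{\pi it\chi(|x|)}x$ on $D$, and extend $\phi_t$ to $\Sigma$ by the identity. This isotopy carries $B$ to $B_z$, where $z=e^{2\pi it}$. It therefore lifts to a continuous family of homeomorphisms $\tilde\phi_t:S\to S_z$ starting at the identity, and $\tilde\phi_1$ is the monodromy.

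For $y\notin {\rm int}(D)\cup B'$, the points of the curves $S_z$ above $y$ form an unbranched double cover of the whole disc $|z|\le1$. This cover is trivial, so $\tilde\phi_1$ fixes both points above $y$. Thus $\tilde\phi_1$ is supported in $\pi^{-1}(D)$, an annulus with core $l_\gamma$.

Choose a coordinate $w$ on this annulus in which $\pi$ is $x=(w+w^{-1})/2$. The preimage of $[1,2]$ is a segment of the positive real axis which crosses the annulus. Now $\phi_1([1,2])$ runs from $2$ to $-1$, passing above $\gamma$. Along its preimage, from the outer boundary to the inner one, $\arg w$ goes from $0$ to $\pi$ at $w=-1$, and then on to $2\pi$. So $\tilde\phi_1$ makes a crossing segment wind once round the annulus, turning to the right. It is therefore the right-handed Dehn twist about $l_\gamma$, which acts on $\Lambda_S$ as $T_\gamma$.
\end{proof}

\subsection{The canonical bundle in genus $2$}\label{secgenus2}

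Let $g=2$ and $L=K$, and let $\eta:\Sigma\to\mathbb P^1$ be the hyperelliptic map, with branch set $R$. Then $\A=\eta^*H^0(\mathbb P^1,\mathcal O(2))$, so $B=\eta^{-1}\{u,v\}$ for two distinct points $u,v\notin R$. Let $\delta$ denote an embedded path in $\mathbb P^1$ which meets $R\cup\{u,v\}$ exactly in its endpoints. If $\delta$ joins $u$ or $v$ to $R$, then $\eta^{-1}(\delta)$ is one arc $\gamma$. If $\delta$ joins $u$ to $v$, it is a pair of disjoint arcs $\gamma',\gamma''$. The following argument is essentially the one in the proof of \cite[Proposition 4.4]{bs}.

\begin{proposition}\label{propgenus2}
For $(g,L)=(2,K)$, the image of $\rho$ is generated by the action of the covering involution $\sigma$ of $S$ and the transformations $T_\gamma$ and $T_{\gamma'}T_{\gamma''}$ arising from these two kinds of path.
\end{proposition}
\begin{proof}
The space $\Areg$ is a $\C^*$-bundle over the space of unordered pairs of distinct points of $\mathbb P^1\setminus R$. The fibre gives the loop $\tau$. Along $\tau$ the spectral curves are trivialised by $\lambda\mapsto e^{\pi it}\lambda$, so the monodromy is $\sigma$.

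The base is the complement of a conic and six lines in $S^2\mathbb P^1=\mathbb P^2$. By general position, its fundamental group is generated by conjugates of meridians. These are the loops in which $u$ or $v$ circles a point of $R$ along a path $\delta$, and the half turns exchanging $u$ and $v$ along a path $\delta$. Their preimages in $\Sigma$ are the braids $s_\gamma$ and $s_{\gamma'}s_{\gamma''}$. The kernel of $\pi_1(\tV)\to Br_4(\Sigma)$ is generated by $\tau$, so these loops have lifts to $\Areg$ which represent $\tilde s_\gamma$ and $\tilde s_{\gamma'}\tilde s_{\gamma''}$. Now apply Theorem \ref{thmmain}(1).
\end{proof}

\begin{remark}
Here every loop in $\Areg$ preserves the partition of $B$ into $\eta^{-1}(u)$ and $\eta^{-1}(v)$. A swap of points from different parts is therefore not represented in $\Areg$, and Theorem \ref{thmmain}(2) fails. So does (3), since the swaps which are represented preserve each part, while $s_{\gamma'}s_{\gamma''}$ exchanges the two.
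\end{remark}

\section{Monodromy action on $\Lambda_S[2]$}\label{secmod2}

In this section coefficients are in $\Z_2$, and we identify cohomology with homology by Poincar\'e duality. The computation follows \cite[\textsection 4.4]{bs}, with the matrix relations used there collected into the single identity (\ref{equadd}).

\subsection{Classes of arcs}

Let $Y=H_1(\Sigma,B)$. The boundary map $\partial:Y\to\Z_2B$ has kernel $X$ and image $b_o^\perp$. Taking preimages under $\pi$ gives a linear map $Y\to\Lambda_S[2]$, written $y\mapsto\bar y$. It restricts to $\pi^*$ on $X$ and sends an arc $\gamma$ to $c_\gamma$.

\begin{lemma}\label{lemsplit}
\leavevmode
\begin{enumerate}
\item Every $y\in Y$ with $\partial y=b_i+b_j$, $i\ne j$, is the class of an arc. In particular, arcs span $Y$.
\item For $y,y'\in Y$ we have $\langle\bar y,\bar y'\rangle=((\partial y,\partial y'))$.
\item The kernel of $y\mapsto\bar y$ has a single non-zero element $\kappa$, and $\partial\kappa=b_o$.
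\item There is a splitting $\Lambda_S[2]=X\oplus W\oplus X$ satisfying (\ref{equpair}), in which $\pi^*a=(a,0,0)$, $\pi_*(a,b,c)=c$, and the $W$-component of $\bar y$ is the class of $\partial y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take any arc from $b_i$ to $b_j$, and drag $b_j$ round a loop by an isotopy of $\Sigma$ fixing the other branch points. This adds to the class of the arc the class of the loop, which may be any element of $X$.

(2) It suffices to treat two arcs in general position. An interior crossing gives two crossings in $S$, and a common endpoint gives one.

(3) Loops based at a branch point lift to loops, so $\pi_*$ is surjective. Hence its adjoint $\pi^*$ is injective and $\ker\pi_*=\bar X^\perp$. By Riemann--Hurwitz this space has dimension $2g+n-2$. It contains $\bar Y$, and $\dim Y=2g+n-1$, so $\bar\kappa=0$ for some $\kappa\neq0$. For any such $\kappa$, part (2) gives $\partial\kappa\in\{0,b_o\}$. Injectivity on $X$ then shows that $\partial\kappa=b_o$ and that $\kappa$ is unique.

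(4) By (3) we have $\bar Y=\bar X^\perp$, and by (2) the map $\partial$ induces an isometry $\bar X^\perp/\bar X\cong W$. Identify $W$ with a complement of $\bar X$ in $\bar X^\perp$. Then $W^\perp$ is symplectic and contains $\bar X$ as a Lagrangian subspace. Choose a Lagrangian complement and identify it with $X$ by $\pi_*$.
\end{proof}

\subsection{The monodromy group}

\begin{proof}[Proof of Theorem \ref{thmmod2}]
Fix any splitting as in Lemma \ref{lemsplit}(4). By Theorem \ref{thmmain}, the monodromy group $G$ is generated by the $T_\gamma$. By Lemma \ref{lemsplit}(1), the classes $c_\gamma$ are exactly the vectors $(x,b_i+b_j,0)$. Each $T_\gamma$ preserves the pairing, and for even $l$ it preserves $q$, because $q(c_\gamma)=1$. Those with $x=0$ act on $W$ as transpositions and trivially on the other summands. As $n>4$, they generate a copy of $S_n$, which normalises $H$ and meets it trivially.

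For $y\in Y$, let $\nu(y)\in\Z_2$ be half the number of terms of $\partial y$. By Lemma \ref{lemsplit}(2), $\nu(y+y')=\nu(y)+\nu(y')+\langle\bar y,\bar y'\rangle$. For $x\in X$, consider the Eichler transformation
\[
E_{x,y}(v)=v+\langle v,\bar x\rangle\bar y+\langle v,\bar y\rangle\bar x+\nu(y)\langle v,\bar x\rangle\bar x .
\]
Expanding, and using that $\bar x$ is orthogonal to $\bar Y$, we find
\begin{equation}\label{equadd}
E_{x,y}E_{x,y'}=E_{x,y+y'} .
\end{equation}
If $y$ is the class of an arc $\gamma$, then $y+x$ is the class of an arc $\gamma'$, and expanding again gives $E_{x,y}=T_\gamma T_{\gamma'}$. Since arcs span $Y$, every $E_{x,y}$ lies in $G$, and these elements generate $G$ together with $S_n$. Each has the form (\ref{equmatrix}), with $Ab=((b,\partial y))x$, and so lies in $H$. It remains to show that they generate $H$.

Taking the block $A$ is a homomorphism $H\to Hom(W,X)$, and the maps $b\mapsto((b,\partial y))x$ span the target. So we need only generate the kernel. An element of the kernel is determined by the bilinear form $\langle Cc,c'\rangle$. This identifies the kernel with the additive group of symmetric forms on $X$ if $l$ is odd, and of alternating forms if $l$ is even. The elements $E_{x,x'}$, for $x'\in X$, and $E_{x,\kappa}$ give respectively
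\[
\langle c,x\rangle\langle c',x'\rangle+\langle c,x'\rangle\langle c',x\rangle
\qquad\text{and}\qquad
l\,\langle c,x\rangle\langle c',x\rangle .
\]
Forms of the first type span the alternating forms. For odd $l$, the two types together span the symmetric forms.
\end{proof}

\begin{remark}
The case $(g,L)=(2,K)$ must be excluded here as well. If $\eta^{-1}(u)=\{b_1,b_2\}$, all the generators in Proposition \ref{propgenus2} fix the class of $b_1+b_2$ in $W=\bar X^\perp/\bar X$, whereas $S_4$ does not.
\end{remark}

\end{document}
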